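\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\af}{\mathrm{af}}
\newcommand{\Iaf}{I_\af}
\newcommand{\Xz}{X_\af^0}
\newcommand{\la}{\lambda}
\newcommand{\vpi}{\varpi}
\newcommand{\ve}{\varepsilon}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Db}{\overline{D}}
\newcommand{\ha}[1]{\widehat{#1}}
\newcommand{\ti}[1]{\widetilde{#1}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\cl}{cl}
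\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[A direct proof of $P=X$]{Kirillov-Reshetikhin crystals, orthogonality,
and a direct proof of $P=X$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lenart, Naito, Sagaki, Schilling, and
Shimozono that, in every untwisted affine type, the energy-graded character of a
tensor product of single-column Kirillov-Reshetikhin crystals is a Macdonald
polynomial at $t=0$. The proof checks the defining orthogonality relations
directly. The character splits into pieces that are carried to one another by
divided difference operators, and the self-adjointness of these operators forces
each piece to be orthogonal to all monomials of smaller norm. The quantum Bruhat
graph, alcove walks, nonsymmetric Macdonald polynomials, and double affine Hecke
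algebras are not used.
\end{abstract}

\maketitle

\section{Introduction}

We give a direct proof of the identity
\begin{equation}\label{eq:PX}
P_\la(x;q^{-1},0)=X_\la(x;q)
\end{equation}
for every untwisted affine Lie algebra and every dominant weight $\la$ of its
classical subalgebra. Here $P_\la(x;q,t)$ is the symmetric Macdonald
polynomial~\cite{Ma}, and $X_\la(x;q)$ is the character of a tensor product of
single-column Kirillov-Reshetikhin (KR) crystals, graded by the energy
function~\cite{HKOTY,HKOTT}.

The identity is the main result of Lenart, Naito, Sagaki, Schilling, and
Shimozono in~\cite{LNSSS2}. Their proof computes both sides. On the left, they
pass to a nonsymmetric Macdonald polynomial and apply the Ram-Yip
formula~\cite{RY}, as specialized by Orr and Shimozono~\cite{OS}. On the right,
they start from the description of the energy by Lakshmibai-Seshadri (LS) paths
due to Naito and Sagaki~\cite{NS2,NS4}, and rewrite it using the theory of the
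parabolic quantum Bruhat graph developed in~\cite{LNSSS1}. A bijection then
matches the two sums term by term.

We compute neither side. The polynomial $P_\la(x;q,0)$ is determined by
triangularity and orthogonality, and only the second property is in question for
$X_\la$. Sorting the crystal by initial direction gives
$X_\la(x;q^{-1})=\sum_{\nu\in W\la}F_\nu$. If we put $F_{\nu+n\delta}=q^nF_\nu$,
then the affine divided difference operator $T_j$ sends $F_\nu$ to $F_{r_j\nu}$
whenever $\pair{\alpha_j^\vee}{\nu}>0$. Now pair $F_\nu$ with a monomial $x^\mu$
such that $|\mu|<|\la|$. The weight $\nu+\mu$ has level zero and is not a
multiple of $\delta$, so it is negative on some simple coroot $\alpha_j^\vee$.
Moving $T_j$ across the pairing expresses it through pairings in which $\nu+\mu$
is higher. As the pairing vanishes when $\nu+\mu$ is high enough, it always
vanishes. This argument bypasses the two combinatorial models of~\cite{LNSSS2},
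which have other uses and about which we prove nothing.

Before~\cite{LNSSS2}, the simply-laced case of~\eqref{eq:PX} was known because
both sides equal a level-one Demazure character, by work of Sanderson~\cite{Sa},
Ion~\cite{Ion}, and Fourier and Littelmann~\cite{FL}. In the other untwisted
types, $X_\la$ is in general a sum of several such characters~\cite{Na}. Among
later results, those of~\cite{LNSSS3,FM} again rest on the alcove walk formula,
while those of~\cite{CI,NS5} take~\eqref{eq:PX} as an input.

The ingredients of our proof have a history. The link between energy and initial
directions is due to Naito and Sagaki~\cite{NS4}; we include a short proof of the
form that we need. The behavior of initial directions along strings, and the
resulting recursion, come from the proofs of the Demazure character formula by
Kashiwara~\cite{Kas1} and Littelmann~\cite{Li1}; the $F_\nu$ are level-zero
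analogues of the Demazure atoms of Lascoux and Sch\"utzenberger~\cite{LaS}. At
level zero, recursions of this kind appear for $j\ne0$
in~\cite[Appendix~A]{LNSSS3}. Closest to our point of view is Kato's character
formula for Demazure submodules of global Weyl modules~\cite{Kat}, which also
gives difference equations characterizing their characters. The self-adjointness
of $T_j$ is the case $t=0$ of a standard property of Demazure-Lusztig
operators~\cite{Ch,Ma}. Feigin, Kato, and Makedonskyi~\cite{FKM} use a
categorical form of it to prove a homological orthogonality in simply-laced
types. Finally, Schilling and Shimozono~\cite{SS} proved in type $A$ that an
alternating sum of one-dimensional sums over the affine Weyl group vanishes at
level zero, which is a precursor of Theorem~\ref{thm:orth}. What we have not seen
elsewhere is the induction that proves that theorem, and the resulting route
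to~\eqref{eq:PX}.

Section~\ref{sec:def} defines the two sides of~\eqref{eq:PX} and lists the
results that we quote. Section~\ref{sec:dir} attaches an initial direction to
each crystal element. Section~\ref{sec:orth} proves orthogonality and
deduces~\eqref{eq:PX} as Corollary~\ref{cor:PX}. Three short lemmas are proved in
Section~\ref{sec:proofs}.

\section{KR crystals and Macdonald polynomials}\label{sec:def}

This section fixes definitions. The facts quoted here are Littelmann's basic
properties of paths, the results of Kashiwara needed to define the energy, and
the path model of a single column. All of them are also taken as known
in~\cite{LNSSS2}.

\subsection{Basic notation}

Let $\Fg_\af$ be an untwisted affine Lie algebra with Dynkin nodes
$\Iaf=I\sqcup\{0\}$. Its classical subalgebra $\Fg$ has root system $\Phi$,
highest root $\theta$, Weyl group $W$, and weight lattice
$X=\bigoplus_{i\in I}\BZ\vpi_i$. The lattice of level-zero weights is
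$\Xz=X\oplus\BZ\delta$, and we write its elements as
$\mu=\cl(\mu)+\deg(\mu)\delta$. The simple roots $\alpha_j$, $j\in\Iaf$, where
$\alpha_0=\delta-\theta$, form a basis of $\BQ\otimes\Xz$. Let $Q^+$ and
$Q_\af^+$ be the monoids generated by the $\alpha_j$ with $j\in I$ and
$j\in\Iaf$, respectively. The set of positive real roots is
$\Phi^{\af+}=\Phi^+\sqcup(\Phi+\BZ_{>0}\delta)$.

The affine Weyl group $W_\af$ is generated by the reflections
$r_j\mu=\mu-\pair{\alpha_j^\vee}{\mu}\alpha_j$. It fixes $\delta$ and acts on
$\cl(\mu)$ through $W$. We write $|\mu|$ for the length of $\cl(\mu)$ in a
$W$-invariant Euclidean metric. Since
$\pair{\alpha_0^\vee}{\mu}=-\pair{\theta^\vee}{\cl(\mu)}$, and all simple coroots
of $\Fg$ occur in $\theta^\vee$, we have for $\mu\in\Xz$:
\begin{equation}\label{eq:level0}
\pair{\alpha_j^\vee}{\mu}\ge0\ \text{ for all } j\in\Iaf
\quad\Longrightarrow\quad \cl(\mu)=0.
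\end{equation}

In all our crystals, $\ve_j(b)$ and $\varphi_j(b)$ count how often $e_j$ and
$f_j$ can be applied to $b$. Tensor products follow Kashiwara's convention. If
$B$ has weights in $X$, its \emph{affinization} is the crystal
$\ha B=\{z^nb\mid n\in\BZ,\ b\in B\}$ with $\wt(z^nb)=\wt(b)+n\delta$ and
$e_j(z^nb)=z^{n+\delta_{j,0}}e_jb$.

\subsection{Definition of the energy function}

Let $B^{i,1}$, for $i\in I$, be the single-column KR crystal, that is, the
crystal basis of the level-zero fundamental representation $W(\vpi_i)$. Fix a
dominant weight $\la=\vpi_{i_1}+\dots+\vpi_{i_p}$, and put $B_k=B^{i_k,1}$ and
$B=B_1\otimes\dots\otimes B_p$. The following facts are in~\cite{Kas2}.
\begin{enumerate}
\item[(K1)] The crystal $B_k$ is finite, its weights lie in $\vpi_{i_k}-Q^+$, and
exactly one element $u_k$ has weight $\vpi_{i_k}$.
\item[(K2)] Every tensor product of single-column KR crystals is connected.
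\item[(K3)] There is a unique isomorphism $R:B_k\otimes B_l\to B_l\otimes B_k$.
There is also a unique function $H:B_k\otimes B_l\to\BZ$ such that
$H(u_k\otimes u_l)=0$ and, whenever $e_jy\ne\bzero$,
\[
H(e_jy)-H(y)=
\begin{cases}
1&\text{if $j=0$ and $e_0$ acts on the left in both $y$ and $R(y)$,}\\
-1&\text{if $j=0$ and $e_0$ acts on the right in both $y$ and $R(y)$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{enumerate}

For $b=b_1\otimes\dots\otimes b_p\in B$, put $b_l^{(l)}=b_l$, and for $k<l$ let
$b_l^{(k)}$ be the left factor of $R(b_k\otimes b_l^{(k+1)})$. Choose
$b_l^\flat\in B_l$ with $f_jb_l^\flat=\bzero$ for all $j\in I$. The normalized
energy function is
\begin{equation}\label{eq:D}
\Db(b)=\sum_{k<l}H\bigl(b_k\otimes b_l^{(k+1)}\bigr)
+\sum_{l}\Bigl(H\bigl(b_l^\flat\otimes b_l^{(1)}\bigr)
-H\bigl(b_l^\flat\otimes u_l\bigr)\Bigr),
\end{equation}
which is denoted $D-D^{\mathrm{ext}}$ in~\cite{LNSSS2}. The graded character is
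\[
X_\la(x;q)=\sum_{b\in B}q^{\Db(b)}x^{\wt(b)}.
\]
For $u=u_1\otimes\dots\otimes u_p$ we have $u_l^{(k)}=u_l$ by (K1), and so
$\Db(u)=0$.

\subsection{Lakshmibai-Seshadri paths}

Let $\xi\in X$ be dominant. Following~\cite[Section~4]{Li2}, we order $W_\af\xi$
by the transitive closure of the relations $r_\beta\mu>\mu$, where
$\beta\in\Phi^{\af+}$ and $\pair{\beta^\vee}{\mu}>0$. Thus $\nu\ge\mu$ implies
$\mu-\nu\in Q_\af^+$. In particular, intervals are finite, and
\begin{equation}\label{eq:mono}
\nu\ge\mu\quad\Longrightarrow\quad\deg\nu\le\deg\mu.
\end{equation}
For $\sigma\in\BQ$, a \emph{$\sigma$-chain} is a chain of covers
$r_\beta\mu>\mu$, each satisfying $\sigma\pair{\beta^\vee}{\mu}\in\BZ$. An
\emph{LS path} $\pi$ of shape $\xi$ is given by elements $\nu_1>\dots>\nu_s$ of
$W_\af\xi$ and rational numbers $0=\sigma_0<\dots<\sigma_s=1$, such that a
$\sigma_k$-chain joins $\nu_k$ to $\nu_{k+1}$ for $1\le k<s$. It is the path from
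the origin with velocity $\nu_k$ on $[\sigma_{k-1},\sigma_k]$. Its initial and
final directions are $\iota(\pi)=\nu_1$ and $\kappa(\pi)=\nu_s$.

We use the following from~\cite[Sections 1, 2, and 4]{Li2}.
\begin{enumerate}
\item[(L1)] The LS paths of shape $\xi$ form a crystal $\BB(\xi)$ under the root
operators, with $\wt(\pi)=\pi(1)$. These operators commute with
reparametrization, and concatenation of LS paths realizes the tensor product.
\item[(L2)] Let $\pi$ be an LS path or a concatenation of LS paths. All local
minima of $h_j(\tau)=\pair{\alpha_j^\vee}{\pi(\tau)}$ are integers, and its
minimum is $-\ve_j(\pi)$. If $\ve_j(\pi)>0$, let $\tau_1$ be the first time at
which the minimum is reached, and let $\tau_0$ be the last earlier time with
$h_j(\tau_0)=h_j(\tau_1)+1$. Then $e_j\pi$ is obtained by applying $r_j$ to the
velocities on $[\tau_0,\tau_1]$.
\end{enumerate}

\begin{thm}[{\cite{NS1,NS3} and \cite[Section~5]{Kas2}}]\label{thm:column}
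The crystal $\BB(\vpi_i)$ is connected and isomorphic to the affinization of
$B^{i,1}$.
\end{thm}

Indeed, these references identify both crystals with the crystal basis of the
extremal weight module of weight $\vpi_i$. From now on we view the elements of
$\ha B_k$ as LS paths. By (K1), $z^nu_k$ is the straight path to
$\vpi_{i_k}+n\delta$. It follows that $z$ acts by adding $\delta$ to all
velocities, since these two automorphisms of a connected crystal agree on
$z^0u_k$.

\subsection{Macdonald polynomials at \texorpdfstring{$t=0$}{t=0}}\label{subsec:mac}

We set $q=x^\delta$, so that $\BZ[\Xz]=\BZ[q^{\pm1}][X]$. For dominant
$\mu\in X$, let $m_\mu=\sum_{\gamma\in W\mu}x^\gamma$, and write $\mu\prec\la$ if
$\la-\mu\in Q^+\setminus\{0\}$. Let
\[
\Delta(q,t)=\prod_{\alpha\in\Phi}\prod_{k\ge0}
\frac{1-q^kx^\alpha}{1-tq^kx^\alpha}\in\BZ[X][[q,t]],
\]
and let $\ct$ denote the constant term with respect to $X$, which is a series in
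$q$ and $t$. The Macdonald polynomial~\cite{Ma} attached to $\Fg_\af$ is the
element $P_\la=m_\la+\sum_{\mu\prec\la}c_\mu(q,t)m_\mu$ determined by
\begin{equation}\label{eq:mac}
\ct\bigl(P_\la\,m_\mu(x^{-1})\,\Delta(q,t)\bigr)=0
\qquad\text{for all dominant }\mu\prec\la.
\end{equation}

At $t=0$ it is convenient to use the formal sum
\[
\Delta_+=\prod_{\beta\in\Phi^{\af+}}(1-x^\beta),
\]
whose exponents lie in $Q_\af^+$. For $f\in\BZ[\Xz]$, let $L(f)\in\BZ$ be the
coefficient of $q^0x^0$ in $f\Delta_+$. The following standard reformulation is
proved in Section~\ref{subsec:pf-mac}.

\begin{lem}\label{lem:mac}
Let $f\in m_\la+\sum_{\mu\prec\la}\BZ[q^{\pm1}]m_\mu$. If $L(fx^\gamma)=0$ for
all $\gamma\in\Xz$ with $|\gamma|<|\la|$, then $f=P_\la(x;q,0)$.
\end{lem}

\section{Initial directions and the energy function}\label{sec:dir}

The goal of this section is Theorem~\ref{thm:dir}, which gives every element of
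$\ha B$ an initial direction whose $\delta$-component records the energy.

\subsection{Definition of direction maps}

\begin{definition}
Let $C$ be a crystal with weights in $\Xz$. A \emph{direction map} is a map
$\phi:C\to\Xz$ such that, for all $y\in C$ and $j\in\Iaf$:
\begin{enumerate}
\item[(D1)] if $\ve_j(y)=0$, then $\pair{\alpha_j^\vee}{\phi(y)}\ge0$;
\item[(D2)] if $\ve_j(y)>0$, then
\[
\phi(e_jy)=
\begin{cases}
r_j\phi(y)&\text{if $\ve_j(y)=1$ and $\pair{\alpha_j^\vee}{\phi(y)}<0$,}\\
\phi(y)&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{definition}

\begin{lem}[cf.~\cite{Li1}]\label{lem:path}
On a tensor product of crystals of LS paths, the map
$\pi_1\otimes\dots\otimes\pi_p\mapsto\iota(\pi_1)$ is a direction map.
\end{lem}

\begin{proof}
Apply (L2) to the concatenation. The initial slope of $h_j$ is
$a=\pair{\alpha_j^\vee}{\iota(\pi_1)}$. If $\ve_j=0$, then $h_j\ge0$, which gives
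(D1). For (D2), we must show that $\tau_0=0$ if and only if $\ve_j=1$ and $a<0$.
If $\tau_0=0$, then $h_j(\tau_1)=-1$ and $h_j<0$ on $(0,\tau_1]$, so $\ve_j=1$
and $a<0$. If $\ve_j=1$ and $a<0$ but $\tau_0>0$, then the minimum of $h_j$ on
$[0,\tau_0]$ is a local minimum strictly between $-1$ and $0$, which is
impossible.
\end{proof}

\subsection{Relation between initial directions and the energy}\label{subsec:dir}

Two lemmas are needed. Their proofs are in Sections~\ref{subsec:pf-one}
and~\ref{subsec:pf-raise}.

\begin{lem}\label{lem:one}
For $b\in B_l$ and $n\in\BZ$, we have
\[
\deg\iota(z^nb)=n+H(b_l^\flat\otimes b)-H(b_l^\flat\otimes u_l).
\]
\end{lem}

\begin{lem}\label{lem:raise}
Let $G$ be a nonempty subset of $B$ with $e_jG\subset G\cup\{\bzero\}$ for all
$j\in\Iaf$. Then $G=B$.
\end{lem}

\begin{thm}\label{thm:dir}
There is a map $b\mapsto\nu_b$ from $B$ to $W\la$ such that
\[
\phi(z^nb)=\nu_b+\bigl(n+\Db(b)\bigr)\delta
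\]
is a direction map on $\ha B$.
\end{thm}

\begin{proof}
Send $\bb=z^{n_1}b_1\otimes\dots\otimes z^{n_p}b_p$ to $z^nb$, where
$n=\sum_kn_k$ and $b=b_1\otimes\dots\otimes b_p$. This is a surjection
$\ha B_1\otimes\dots\otimes\ha B_p\to\ha B$ commuting with the root operators.
The rule in (K3) says precisely that $R(c\otimes c')=\ti c\,'\otimes\ti c$ lifts
to an isomorphism
\[
\ha B_k\otimes\ha B_l\to\ha B_l\otimes\ha B_k,\qquad
z^mc\otimes z^{m'}c'\mapsto
z^{m'+H(c\otimes c')}\ti c\,'\otimes z^{m-H(c\otimes c')}\ti c.
\]
Use these isomorphisms to move the $l$-th factor of $\bb$ to the far left. It
arrives as the LS path
\[
z^{N_l}b_l^{(1)},\qquad N_l=n_l+\sum_{k<l}H\bigl(b_k\otimes b_l^{(k+1)}\bigr).
\]
Let $\iota_l(\bb)$ be the initial direction of this path. By
Lemma~\ref{lem:path}, each $\iota_l$ is a direction map. The weight
$\cl(\iota_l(\bb))$ depends only on $b$, so we may define
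$\nu_b=\sum_l\cl(\iota_l(\bb))$. Lemma~\ref{lem:one} and~\eqref{eq:D} now give
\[
\phi(z^nb)=\iota_1(\bb)+\dots+\iota_p(\bb).
\]
In particular, $\phi$ satisfies (D1).

Call $b$ \emph{aligned} if there is a single $w\in W$ with
$\cl(\iota_l(\bb))=w\vpi_{i_l}$ for all $l$; in that case $\nu_b=w\la$. Suppose
that $b$ is aligned and $e_jb\ne\bzero$. The numbers
$\pair{\alpha_j^\vee}{\iota_l(\bb)}$ are the values of one coroot of $\Fg$ on the
dominant weights $\vpi_{i_l}$, so they are all $\ge0$ or all $\le0$. If
$\ve_j(b)=1$ and their sum is negative, then (D2) gives
$\iota_l(e_j\bb)=r_j\iota_l(\bb)$ for every $l$, as $r_j$ fixes the weights whose
pairing is zero. Otherwise (D2) gives $\iota_l(e_j\bb)=\iota_l(\bb)$ for every
$l$. In both cases $\phi$ satisfies (D2) at $z^nb$, and $e_jb$ is aligned. Since
$u$ is aligned, so is every element of $B$, by Lemma~\ref{lem:raise}.
\end{proof}

\begin{remark}
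Theorem~\ref{thm:dir} restates results of Naito and Sagaki, and the use of
initial directions and concatenated paths to study the energy is theirs. They
identify $B$ with the crystal of LS paths $\eta$ of shape $\la$ taken modulo
$\delta$~\cite{NS2}, and by~\cite[Lemma~3.2.1 and Theorem~4.1.1]{NS4} one may
then take $\nu_\eta=\iota(\eta)$. These results are quoted in~\cite{LNSSS2}. A
reader who grants them can omit the proofs in Sections~\ref{subsec:dir},
\ref{subsec:pf-one}, and~\ref{subsec:pf-raise}.
\end{remark}

\section{Orthogonality and \texorpdfstring{$P=X$}{P=X}}\label{sec:orth}

We now split $X_\la$ along the fibers of the map $\phi$ of
Theorem~\ref{thm:dir}, and show that every piece satisfies the vanishing
condition of Lemma~\ref{lem:mac}.

\subsection{Divided difference operators}

For $\nu\in W\la+\BZ\delta$, let
\[
F_\nu=\sum_{y\in\ha B,\ \phi(y)=\nu}x^{\wt(y)}
=q^{\deg\nu}\sum_{b\in B,\ \nu_b=\cl(\nu)}q^{-\Db(b)}x^{\wt(b)}.
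\]
These are finite sums, and
\begin{equation}\label{eq:F}
F_{\nu+\delta}=qF_\nu,\qquad X_\la(x;q^{-1})=\sum_{\nu\in W\la}F_\nu.
\end{equation}
For $j\in\Iaf$, define an operator on $\BZ[\Xz]$ by
$T_jf=(f-r_jf)/(x^{\alpha_j}-1)$. With $m=\pair{\alpha_j^\vee}{\mu}$, we have
\begin{equation}\label{eq:T}
T_jx^\mu=\sum_{0<k\le m}x^{\mu-k\alpha_j}-\sum_{m<k\le0}x^{\mu-k\alpha_j},
\end{equation}
where at most one of the sums is nonempty. All exponents lie on the segment from
$\mu$ to $r_j\mu$, so they have norm at most $|\mu|$.

\begin{lem}\label{lem:adj}
We have $L(g\,T_jf)=L(f\,T_jg)$ for all $f,g\in\BZ[\Xz]$.
\end{lem}

\begin{proof}
Write $\Delta_+=(1-x^{\alpha_j})\Delta_j$. The series $\Delta_j$ is
$r_j$-invariant, because $r_j$ permutes $\Phi^{\af+}\setminus\{\alpha_j\}$. Now
$g(T_jf)\Delta_+=g(r_jf)\Delta_j-fg\Delta_j$. Applying $r_j$ to the first term
exchanges $f$ and $g$ and preserves the coefficient of $q^0x^0$.
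\end{proof}

\begin{lem}\label{lem:rec}
We have $T_jF_\nu=F_{r_j\nu}$ if $\pair{\alpha_j^\vee}{\nu}>0$, and $T_jF_\nu=0$
if $\pair{\alpha_j^\vee}{\nu}=0$.
\end{lem}

\begin{proof}
Divide each $j$-string in $\ha B$ into its \emph{head}, the element with
$\ve_j=0$, and its \emph{tail}, the remaining elements. By (D1) and (D2), there
are two kinds of strings. On a string of the first kind, $\phi$ is a constant
$\gamma$ with $\pair{\alpha_j^\vee}{\gamma}\ge0$. On a string of the second kind,
$\phi$ equals some $\gamma$ with $\pair{\alpha_j^\vee}{\gamma}>0$ at the head,
and equals $r_j\gamma$ on the tail.

If $\pair{\alpha_j^\vee}{\nu}=0$, then $\phi^{-1}(\nu)$ is therefore a union of
whole strings. If $\pair{\alpha_j^\vee}{\nu}>0$, then it consists of whole
strings and of heads, and the tails belonging to these heads make up
$\phi^{-1}(r_j\nu)$. The character of a whole string is $r_j$-invariant, so $T_j$
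kills it. By~\eqref{eq:T}, $T_j$ sends the character of a head to that of its
tail.
\end{proof}

\begin{ex}
In type $A_1^{(1)}$, let $\la=2\vpi_1=\alpha_1$ and $B^{1,1}=\{+,-\}$. Then
$\nu_{b_1\otimes b_2}=2\wt(b_1)$, and $\Db$ vanishes except that
$\Db(+\otimes-)=-1$. Hence $F_\la=x^{\alpha_1}+q$ and
$F_{-\la}=1+x^{-\alpha_1}$. One finds $T_1F_\la=F_{-\la}$ and
$T_0F_{-\la}=q^{-2}F_\la$, in agreement with $r_0(-\la)=\la-2\delta$.
\end{ex}

\subsection{The orthogonality relations}

\begin{thm}\label{thm:orth}
If $\nu\in W\la+\BZ\delta$, $\mu\in\Xz$, and $|\mu|<|\la|$, then
$L(F_\nu x^\mu)=0$.
\end{thm}

\begin{proof}
Let $\hgt:\Xz\to\BQ$ be the linear function with $\hgt(\alpha_j)=1$ for all
$j\in\Iaf$; its image is discrete. By~\eqref{eq:F}, only finitely many
polynomials occur as $x^{-\nu}F_\nu$. As the exponents of $\Delta_+$ have
nonnegative height, $L(F_\nu x^\mu)$ vanishes once $\hgt(\nu+\mu)$ exceeds a
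fixed bound. So if the theorem fails, there is a counterexample $(\nu,\mu)$ with
$\hgt(\nu+\mu)$ maximal.

Since $|\mu|<|\nu|$, we have $\cl(\nu+\mu)\ne0$. By~\eqref{eq:level0}, there is
$j\in\Iaf$ such that
\[
a+m<0,\qquad\text{where } a=\pair{\alpha_j^\vee}{\nu},\quad
m=\pair{\alpha_j^\vee}{\mu}.
\]
The monomials in the two cases below all have exponents on the segment from $\mu$
to $r_j\mu$, hence of norm less than $|\la|$.

{\bf Case 1: $a<0$.} By Lemmas~\ref{lem:rec} and~\ref{lem:adj},
\[
L(F_\nu x^\mu)=L(x^\mu\,T_jF_{r_j\nu})=L(F_{r_j\nu}\,T_jx^\mu).
\]
By~\eqref{eq:T}, this is a signed sum of terms
$L(F_{\nu-a\alpha_j}x^{\mu-k\alpha_j})$ with $k\le\max(m,0)<-a$. In each of them
the height has increased by $-a-k>0$, so they all vanish by maximality.

{\bf Case 2: $a\ge0$.} Now $m<0$, and
$T_jx^{r_j\mu}=x^\mu+\sum_{0<k<-m}x^{\mu+k\alpha_j}$. By maximality and
Lemma~\ref{lem:adj},
\[
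L(F_\nu x^\mu)=L(F_\nu\,T_jx^{r_j\mu})=L(x^{r_j\mu}\,T_jF_\nu).
\]
By Lemma~\ref{lem:rec}, this is either $0$ or $L(F_{r_j\nu}x^{r_j\mu})$. In the
latter the height has increased by $-(a+m)>0$, so it vanishes too.

In both cases $L(F_\nu x^\mu)=0$, contrary to the choice of $(\nu,\mu)$.
\end{proof}

\begin{cor}\label{cor:PX}
For every untwisted affine Lie algebra and every dominant $\la\in X$,
\[
P_\la(x;q^{-1},0)=X_\la(x;q).
\]
\end{cor}

\begin{proof}
Let $f=X_\la(x;q^{-1})$. For $j\in I$, the reflection $r_j$ preserves $\deg$, so
$\Db$ is constant on $j$-strings by Theorem~\ref{thm:dir}. Hence $f$ is
$W$-invariant. By (K1) and $\Db(u)=0$, it lies in
$m_\la+\sum_{\mu\prec\la}\BZ[q^{\pm1}]m_\mu$. By~\eqref{eq:F} and
Theorem~\ref{thm:orth}, we have $L(fx^\gamma)=0$ whenever $|\gamma|<|\la|$.
Lemma~\ref{lem:mac} gives $f=P_\la(x;q,0)$.
\end{proof}

\begin{remark}
The positivity statement of~\cite{LNSSS2} follows as it does there. Without its
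$0$-arrows, $B$ is the crystal of a finite-dimensional $U_q(\Fg)$-module, and
$\Db$ is constant on its components. Thus
$P_\la(x;q,0)=\sum_bq^{-\Db(b)}\chi_{\wt(b)}$, where $b$ runs over the elements
with $e_jb=\bzero$ for all $j\in I$, and $\chi_\mu$ is the irreducible character
of $\Fg$ of highest weight $\mu$.
\end{remark}

\section{Proofs of the lemmas in Sections \ref{subsec:mac} and \ref{subsec:dir}}
\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:mac}}\label{subsec:pf-mac}

The conditions~\eqref{eq:mac} form a square linear system for the $c_\mu$, with
coefficients in $\BQ[[q,t]]$. At $q=t=0$, its matrix is the Gram matrix of the
$m_\mu$ for the weight $\prod_{\alpha\in\Phi}(1-x^\alpha)$ of Weyl's integration
formula, so it is positive definite. The matrix is therefore invertible over
$\BQ[[q,t]]$. Consequently $P_\la(x;q,0)$ is defined, and it is the only solution
over $\BQ((q))$ of the system at $t=0$.

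It remains to see that $f$ solves this system. Weyl's denominator formula gives
\[
\sum_{w\in W}w\prod_{\alpha\in\Phi^+}(1-x^\alpha)
=\prod_{\alpha\in\Phi}(1-x^\alpha).
\]
The product of the other factors of $\Delta_+$ is $W$-invariant, so
$\sum_ww\Delta_+=\Delta(q,0)$. Hence, for dominant $\mu\prec\la$,
\begin{align*}
\ct\bigl(f\,m_\mu(x^{-1})\Delta(q,0)\bigr)
&=|W|\ct\bigl(f\,m_\mu(x^{-1})\Delta_+\bigr)\\
&=|W|\sum_{\gamma\in W\mu}\sum_{n\in\BZ}q^nL\bigl(fx^{-\gamma-n\delta}\bigr).
\end{align*}
This is zero, because $|\la|^2-|\mu|^2=|\la-\mu|^2+2(\la-\mu,\mu)>0$. \qed

\subsection{Proof of Lemma \ref{lem:one}}\label{subsec:pf-one}

Write $\vpi=\vpi_{i_l}$. For $\pi,\pi'\in\BB(\vpi)=\ha B_l$, consider their
concatenation, run at double speed. It is an LS path of shape $2\vpi$ if and only
if $\kappa(\pi)\ge\iota(\pi')$. Indeed, doubling the weights turns a
$\sigma$-chain into a $\frac{\sigma}{2}$-chain, which is also a
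$\frac{1+\sigma}{2}$-chain; and every chain of covers in $W_\af(2\vpi)$ is a
$\frac12$-chain. By (L1), the condition $\kappa(\pi)\ge\iota(\pi')$ is thus
preserved by the root operators on $\ha B_l\otimes\ha B_l$. These commute with
$1\otimes z^{-n}$, so
\[
\ha H(\pi\otimes\pi')=\sup\{n\in\BZ\mid\kappa(\pi)\ge\iota(\pi')-n\delta\}
\]
is constant on connected components. By~\eqref{eq:mono},
\begin{equation}\label{eq:bound}
\ha H(\pi\otimes\pi')\le\deg\iota(\pi')-\deg\kappa(\pi).
\end{equation}
The order is invariant under translation by $\delta$, so we can write
\[
\ha H(z^mc\otimes z^{m'}c')=H'(c\otimes c')+m'-m
\]
for a function $H':B_l\otimes B_l\to\BZ\cup\{-\infty\}$. We have
$H'(u_l\otimes u_l)=0$. The invariance of $\ha H$ means that $H'$ is unchanged by
$e_j$ for $j\in I$, and that $e_0$ raises or lowers it by $1$ according as it
acts on the left or on the right. By (K2), $H'$ is finite everywhere. Since $R$
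is the identity on $B_l\otimes B_l$, (K3) shows that $H'=H$.

Now take $\pi=z^0b_l^\flat$. For $j\in I$ we have $\varphi_j(\pi)=0$, so $h_j$
attains its minimum at $\tau=1$, and $\pair{\alpha_j^\vee}{\kappa(\pi)}\le0$.
Thus $\cl(\kappa(\pi))$ is the antidominant element of $W\vpi$. From any weight
in $W\vpi+\deg(\kappa(\pi))\delta$ one can therefore climb to $\kappa(\pi)$ by
reflections $r_j$ with $j\in I$, so~\eqref{eq:bound} is an equality for this
$\pi$. In other words,
\[
H(b_l^\flat\otimes b)+n=\deg\iota(z^nb)-\deg\kappa(\pi).
\]
Subtracting the case $b=u_l$, $n=0$ gives the lemma. \qed

\subsection{Proof of Lemma \ref{lem:raise}}\label{subsec:pf-raise}

We use a familiar averaging argument. Let $\gamma=\sum_{b\in G}\wt(b)$, and fix
$j\in\Iaf$. The set $G$ meets a $j$-string with $s$ elements in its first $k$
elements, for some $0\le k\le s$. These contribute $k(s-k)\ge0$ to
$\pair{\alpha_j^\vee}{\gamma}$. As this holds for all $j$, we get $\gamma=0$
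from~\eqref{eq:level0}. So every contribution is zero, and $G$ is a union of
$j$-strings for every $j$. By (K2), $G=B$. \qed

\end{document}
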